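\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,comma]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of Well-Posedness and of the Feller and Strong Feller Properties for Weakly Coupled L\'evy Type Operators}
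\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xi and Zhu showed that the martingale problem for finitely many L\'evy type operators, coupled by bounded state-dependent switching rates, is well-posed whenever it is well-posed for each operator separately. We give a short proof. A telescoping sum over the switching times shows that every solution satisfies Duhamel's formula, even though the uncoupled semigroup is only Borel measurable. No change of measure or killed process is needed. The same formula leads to their Feller and strong Feller theorems under weaker hypotheses.

\medskip
\noindent{\bf MR Subject Classification.} 60J25, 60J27, 60J35, 60J60.
\end{abstract}

\section{Introduction}

Fix integers $d,n_0\ge1$ and a number $\e_0>0$, and put $\bS=\{1,\dots,n_0\}$ and $\R^d_0=\R^d\setminus\{0\}$. The object of this paper is the weakly coupled L\'evy type operator
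\[
\A f(x,k)=\LL_kf(x,k)+Qf(x,k),\qquad (x,k)\in\R^d\times\bS .
\]
Its first part acts on the variable $x$ by
\begin{align*}
\LL_kg(x)={}&\tfrac12\tr\bigl(a(x,k)\nabla^2g(x)\bigr)+\langle b(x,k),\nabla g(x)\rangle\\
&+\int_{\R^d_0}\bigl[g(x+u)-g(x)-\langle\nabla g(x),u\rangle\one_{\{|u|<\e_0\}}\bigr]\nu(x,k,\dd u),
\end{align*}
and its second part changes the regime $k$:
\[
Qf(x,k)=\sum_{l\ne k}q_{kl}(x)\bigl[f(x,l)-f(x,k)\bigr].
\]
All coefficients are Borel, $a$ is symmetric and nonnegative definite, $\nu$ is a L\'evy kernel, $q_{kl}\ge0$ for $l\ne k$, and $q_{kk}=-\sum_{l\ne k}q_{kl}$. We write $w=1+\|a\|+|b|$.

\begin{Definition}\label{def}
An adapted c\`adl\`ag process $Z=(X,\La)$ with values in $\R^d\times\bS$ is an \emph{$\A$-process} if $\int_0^tw(Z(s))\,\dd s<\infty$ a.s.\ for all $t$ and
\begin{equation}\label{M}
M^{(f)}_t=f(Z(t))-f(Z(0))-\int_0^t\A f(Z(s))\,\dd s
\end{equation}
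is a local martingale for every $f\in C_c^\infty(\R^d\times\bS)$. If $Z(0)=(x,k)$, its law on $D([0,\infty),\R^d\times\bS)$ is a \emph{martingale solution} for $\A$ starting from $(x,k)$. The same terms apply to $\LL_k$ and $\R^d$-valued processes.
\end{Definition}

The martingale problem for a single L\'evy type operator goes back to \citet{Kom} and \citet{Str}, following the diffusion theory presented in \citet{SV}. \citet{Bass} studies the addition and removal of jumps. \citet[Section 4.10]{EK} prove existence and uniqueness results for bounded jump perturbations of abstract martingale problems whose operators take bounded functions as values; theirs is the closest general theory. For switching systems, \citet{JN} obtain well-posedness by a change of measure, and \citet{Zhang} obtains it by interlacing when each regime has a unique strong solution.

The main theorem of \citet[Theorem 3.6]{XZ} says that well-posedness passes from the operators $\LL_k$ to $\A$. Their proof first establishes existence and uniqueness for an auxiliary operator with constant rates. It then constructs a likelihood ratio martingale and proves, by means of exponential martingales and the law of the large jumps, that jumps and switches never coincide. Finally it changes the measure and repeats the uniqueness argument. \citet{XZZ} follow the same two-stage plan for functional systems.

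Our proof rests on one identity. Let $S_t$ be the transition operator of the system with switching turned off. We show that \emph{every} $\A$-process satisfies Duhamel's formula
\begin{equation}\label{Duhamel}
\E f(Z(t))=\E S_tf(Z(0))+\int_0^t\E\bigl[QS_{t-s}f(Z(s))\bigr]\dd s
\end{equation}
for bounded Borel $f$. Since $Q$ is bounded, iterating \eqref{Duhamel} determines the law of $Z$.

For semigroups, the formula and its iteration are classical \citep{Phi}. Recent versions for processes appear in \citet[Appendix A]{HPW}, under a generator hypothesis, and in \citet[Appendix A]{EKRW}, for switching diffusions. The obstacle here is that $S_{t-s}f$ is merely Borel and cannot be inserted in \eqref{M}. We therefore follow $S_{t-s}f(Z(s))$ along the path. Between switches its increments have mean zero, by Stroock and Varadhan's device of continuing a stopped solution. Its increments at the switches are computed from test functions supported in one regime. Adding the two gives \eqref{Duhamel}. This way of combining known tools is what we offer as new. It requires no auxiliary operator, no density, no killed process and no analysis of the jumps of $X$. Existence comes from the classical interlacing construction.

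The series obtained from \eqref{Duhamel} also transfers the Feller and strong Feller properties from $S_t$ to $Z$, term by term. This replaces the killed processes, resolvents and Laplace inversion used for Theorems 4.4 and 5.4 of \citet{XZ}. For related transfer results see \citet{Kunze}, \citet{Shao}, \citet{Zhang} and \citet{XYZ}. We include the estimates for a single regime, so those two theorems are recovered in full.

Section \ref{pre} contains the hypotheses and two standard facts. The main theorem is proved in Sections \ref{ex} and \ref{un}. Sections \ref{fe} and \ref{sf}, on which it does not depend, treat the Feller and strong Feller properties.

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, $\|\cdot\|_\infty$ the supremum norm, and $\|f\|_{C^2}$ the sum of the supremum norms of $f$ and its first two derivatives in $x$. Filtrations are augmented in the usual way, which preserves c\`adl\`ag martingales.

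\subsection{Assumptions and Preliminaries}\label{pre}

The following hypothesis, Assumption 1.2 of \citet{XZ}, is in force from now on.

\begin{Assumption}\label{A1}
(i) For all $k$ and $x$, there is exactly one martingale solution $\bP_k^{(x)}$ for $\LL_k$ starting from $x$. (ii) There is $c>0$ with $-q_{kk}(x)\le c$ for all $k$ and $x$. (iii) $\sup_{x,k}\int(1\wedge|u|^2)\,\nu(x,k,\dd u)<\infty$.
\end{Assumption}

By (ii) and (iii), the jump and switching parts of $\A f$ are bounded by a multiple of $\|f\|_{C^2}$. Hence $|\A f|\le Cw\|f\|_{C^2}$. With $\kappa_m=\inf\{t:\int_0^tw(Z(s))\,\dd s\ge m\}$, we get
\begin{equation}\label{bound}
\sup_t\bigl|M^{(f)}_{t\wedge\kappa_m}\bigr|\le(2+Cm)\|f\|_{C^2}.
\end{equation}
Thus $Z$ is an $\A$-process exactly when $\kappa_m\to\infty$ a.s.\ and the bounded processes $M^{(f)}_{\cdot\wedge\kappa_m}$ are martingales. By optional stopping, an $\A$-process remains one after shifting by a finite stopping time $\zeta$ and conditioning on an event known at time $\zeta$. All of this applies to $\LL_k$ as well.

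\begin{Remark}
\citet{XZ} ask that $M^{(f)}$ be a true martingale and state no bound on $a$ and $b$. If $a$ and $b$ are locally bounded, as is customary, then $\A f$ and $\LL_kg$ are bounded for all test functions. The two definitions then coincide, and Theorem \ref{main} is exactly their theorem. We assume no such bound. In that generality local martingales are necessary, as Remark \ref{counter} shows. The condition on $w$ only says that the integrals in \eqref{M} converge absolutely; to see this, use test functions equal to $x_i$ and $x_ix_j$ on large balls.
\end{Remark}

The first fact is standard; compare \citet[Chapter 6]{SV}.

\begin{Lemma}\label{std}
Fix $k\in\bS$.
\begin{enumerate}
\item[\rm(a)] There is a Borel map $\Phi_k:\R^d\times[0,1]\to D([0,\infty),\R^d)$ such that $\Phi_k(x,U)$ has law $\bP_k^{(x)}$ when $U$ is uniform on $[0,1]$.
\item[\rm(b)] If $Y$ is an $\LL_k$-process for a filtration $\{\HH_t\}$, its conditional law given $\HH_0$ is $\bP_k^{(Y(0))}$.
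\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{bound}, the laws of $\LL_k$-processes are characterized by countably many conditions: $\kappa_m\to\infty$ a.s., and $\E[\one_A(M^{(g)}_{t\wedge\kappa_m}-M^{(g)}_{s\wedge\kappa_m})]=0$. Here $g$ runs through a countable $C^2$-dense subset of $C_c^\infty(\R^d)$, the times $s<t$ are rational, and $A$ runs through a countable algebra generating the past at time $s$. The conditional law in (b) satisfies all these conditions a.s., so (b) follows from uniqueness.

The conditions also show that $\{\bP_k^{(x)}:x\in\R^d\}$ is a Borel set of measures. Taking the starting point is a Borel bijection from this set onto $\R^d$, and a Borel bijection between standard Borel spaces has a Borel inverse \citep[Corollary 15.2]{Kec}. So $\bP_k^{(x)}$ is a kernel. Every probability kernel into a Polish space has a representation as in (a) \citep[Lemma 3.22]{Kal}.
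\end{proof}

In particular, for bounded Borel $f$ the function
\[
S_tf(x,k):=\int f(\omega(t),k)\,\bP_k^{(x)}(\dd\omega)
\]
is jointly Borel in $(t,x,k)$. The second fact lets us handle two sources of randomness one at a time.

\begin{Lemma}\label{split}
Let $M'$ and $M''$ be martingales for two possibly different filtrations, each containing $\{\HH_t\}$. If $M'+M''$ is $\{\HH_t\}$-adapted, it is an $\{\HH_t\}$-martingale.
\end{Lemma}

\begin{proof}
The increments of both processes after time $s$ have conditional mean zero given $\HH_s$.
\end{proof}

\section{Martingale Solution: Existence}\label{ex}

We restart the process at Poisson times, as in \citet[Section 4.10]{EK}, and select the switches by thinning, as in \citet{Sko}.

\begin{Proposition}\label{exist}
For every $(x,k)$ there is an $\A$-process starting from $(x,k)$.
\end{Proposition}

\begin{proof}
Let $N$ be a Poisson random measure on $(0,\infty)\times\bS\times(0,c)$ with intensity $\dd s\,\dd l\,\dd v$, where $\dd l$ is counting measure. List its atoms as $(T_n,l_n,v_n)_{n\ge1}$ in order of time, and put $T_0=0$. Let $U_0,U_1,\dots$ be independent uniform variables, independent of $N$. Set $Z(0)=(x,k)$. Given $Z(T_n)=(y,j)$, put
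\[
X(t)=\Phi_j(y,U_n)(t-T_n)\ \text{ on }[T_n,T_{n+1}],\qquad \La(t)=j\ \text{ on }[T_n,T_{n+1}).
\]
Let $\La(T_{n+1})=l_{n+1}$ if $v_{n+1}<q_{j\,l_{n+1}}(X(T_{n+1}-))$, and $\La(T_{n+1})=j$ otherwise. Since $T_n\to\infty$, this defines a c\`adl\`ag process with $\int_0^tw(Z(s))\,\dd s<\infty$. Let $\{\HH_t\}$ be its natural filtration. The path $\Phi_j(y,U_n)$ has countably many jumps and is independent of the exponential variable $T_{n+1}-T_n$, so $X(T_{n+1}-)=X(T_{n+1})$ a.s.

Consequently $M^{(f)}=M'+M''$, where
\begin{align*}
M'_t&=\sum_{n\ge0}\Bigl[g_n(X(t\wedge T_{n+1}))-g_n(X(t\wedge T_n))-\int_{t\wedge T_n}^{t\wedge T_{n+1}}\LL_{\La(T_n)}g_n(X(s))\,\dd s\Bigr],\\
M''_t&=\int_{(0,t]\times\bS\times(0,c)}\one_{\{v<q_{\La(s-)l}(X(s-))\}}\bigl[f(X(s-),l)-f(Z(s-))\bigr]\,(\dd N-\dd s\,\dd l\,\dd v),
\end{align*}
and $g_n=f(\cdot,\La(T_n))$. Given all the $U_n$, the process $Z$ is adapted to the filtration of $N$, and $M''$ is a compensated Poisson integral with a bounded predictable integrand. So $M''$ is a martingale for that filtration enlarged by the $U_n$.

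Given $N$, the process $M'$ is a concatenation of local martingales at deterministic times, hence a local martingale. By \eqref{bound}, $M'_{\cdot\wedge\kappa_m}$ is dominated on $[0,t]$ by a multiple of the integrable variable $\#\{n\ge0:T_n\le t\}$. It is therefore a martingale for $\{\sigma(N)\vee\HH_t\}$. Now apply Lemma \ref{split} to $M'$ and $M''$ stopped at $\kappa_m$.
\end{proof}

\section{Martingale Solution: Uniqueness}\label{un}

Let $Z=(X,\La)$ be any $\A$-process, with filtration $\{\F_s\}$ and arbitrary initial law. Fix $t>0$ and a bounded Borel function $f$, and put
\[
F(s,x,k)=S_{t-s}f(x,k),\qquad 0\le s\le t.
\]
The next two lemmas describe $F(s,Z(s))$ between switches and at switches.

\begin{Lemma}\label{between}
If $\zeta\le\tau\le t$ are stopping times and $\La$ is constant on $[\zeta,\tau)$, then
\[
\E F(\tau,X(\tau),\La(\zeta))=\E F(\zeta,X(\zeta),\La(\zeta)).
\]
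\end{Lemma}

\begin{proof}
We work conditionally on $\{\La(\zeta)=k\}$. Put $\theta=\tau-\zeta$, take a uniform variable $U$ independent of $\F_\infty$, and continue the path after $\tau$ as though the regime stayed at $k$:
\[
Y(r)=\begin{cases}X(\zeta+r),&r\le\theta,\\ \Phi_k(X(\tau),U)(r-\theta),&r>\theta.\end{cases}
\]
We claim that $Y$ is an $\LL_k$-process for $\HH_r=\F_\zeta\vee\sigma(Y(s):s\le r)$. The condition on $w$ holds on each piece. For $g\in C_c^\infty(\R^d)$, let $M_r=g(Y(r))-g(Y(0))-\int_0^r\LL_kg(Y(s))\,\dd s$. Regarded as a function on $\R^d\times\bS$, $g$ satisfies $Qg=0$. Hence
\[
M_{r\wedge\theta}=M^{(g)}_{(\zeta+r)\wedge\tau}-M^{(g)}_\zeta,
\]
which is a local martingale for $\{\F_{\zeta+r}\vee\sigma(U)\}$. Given $\F_\infty$, the time $\theta$ is constant and $Y(\theta+\cdot)$ has law $\bP_k^{(X(\tau))}$, so $M_r-M_{r\wedge\theta}$ is a local martingale for $\{\F_\infty\vee\HH_r\}$. Both parts are bounded when stopped at the times $\kappa_m$ of $Y$, and Lemma \ref{split} proves the claim.

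Now compute $\E f(Y(t-\zeta),k)$ in two ways. Conditioning on $\F_\infty$ gives $\E F(\tau,X(\tau),k)$, by construction. Conditioning on $\HH_0$ gives $\E F(\zeta,X(\zeta),k)$, by Lemma \ref{std}(b).
\end{proof}

\begin{Lemma}\label{at}
For $k\ne l$ and every bounded Borel function $h$ on $[0,t]\times\R^d$,
\begin{equation}\label{rate}
\E\sum_{0<s\le t}h(s,X(s))\one_{\{\La(s-)=k,\,\La(s)=l\}}
=\E\int_0^th(s,X(s))\,q_{kl}(X(s))\one_{\{\La(s)=k\}}\,\dd s .
\end{equation}
In particular, the number of switches in $[0,t]$ is integrable.
\end{Lemma}

\begin{proof}
Let $0\le g\in C_c^\infty(\R^d)$ and $G(x,j)=g(x)\one_{\{j=l\}}$. Then $G(\cdot,k)=0$ and $\A G(\cdot,k)=q_{kl}g$. Adding the increments of $M^{(G)}$ over the sojourns in regime $k$ gives the local martingale
\[
\int_0^r\one_{\{\La(s-)=k\}}\,\dd M^{(G)}_s
=\sum_{0<s\le r}g(X(s))\one_{\{\La(s-)=k,\,\La(s)=l\}}-\int_0^r(q_{kl}g)(X(s))\one_{\{\La(s)=k\}}\,\dd s.
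\]
By localization and monotone convergence, the two increasing processes on the right have equal means. This is \eqref{rate} for $h(s,x)=\one_{[0,r]}(s)g(x)$, $r\le t$. Letting $g\uparrow1$ shows that both sides of \eqref{rate} are integrals against finite measures, and these functions $h$ determine such measures.
\end{proof}

\begin{Proposition}\label{duh}
Every $\A$-process satisfies \eqref{Duhamel}.
\end{Proposition}

\begin{proof}
Let $\tau_0=0$, and let $\tau_n$ be the minimum of $t$ and the $n$th switching time. As $\La$ is c\`adl\`ag in a finite set, $\tau_n=t$ for large $n$. Telescoping gives
\begin{align*}
f(Z(t))-S_tf(Z(0))={}&\sum_{n\ge0}\bigl[F(\tau_{n+1},X(\tau_{n+1}),\La(\tau_n))-F(\tau_n,X(\tau_n),\La(\tau_n))\bigr]\\
&+\sum_{0<s\le t}\bigl[F(s,X(s),\La(s))-F(s,X(s),\La(s-))\bigr].
\end{align*}
The terms are bounded and the number of nonzero terms is integrable, so we may take expectations term by term. Each term of the first sum has mean zero by Lemma \ref{between}. Apply Lemma \ref{at} with $h(s,x)=F(s,x,l)-F(s,x,k)$ and add over $k\ne l$. This shows that the second sum has mean $\E\int_0^tQS_{t-s}f(Z(s))\,\dd s$.
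\end{proof}

We arrive at the main theorem.

\begin{Theorem}\label{main}
Under Assumption \ref{A1}, the operator $\A$ has exactly one martingale solution starting from each $(x,k)\in\R^d\times\bS$. The solutions are strong Markov, with transition operators
\begin{equation}\label{series}
P_tf=S_tf+\sum_{n\ge1}\ \int_{0<s_1<\dots<s_n<t}S_{s_1}QS_{s_2-s_1}Q\cdots QS_{t-s_n}f\ \dd s_1\cdots\dd s_n .
\end{equation}
\end{Theorem}

\begin{proof}
Existence is Proposition \ref{exist}. Let $Z$ be any $\A$-process, and substitute \eqref{Duhamel} repeatedly into its own right-hand side. Since $\|Qf\|_\infty\le2c\|f\|_\infty$, both the $n$th term and the $n$th remainder are bounded by $(2ct)^n\|f\|_\infty/n!$. Hence \eqref{series} converges uniformly and $\E f(Z(t))=\E P_tf(Z(0))$.

Apply this to $Z(\zeta+\cdot)$, where $\zeta$ is a finite stopping time, conditioned on an arbitrary event of $\F_\zeta$ of positive probability. We obtain
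\[
\E[f(Z(\zeta+t))\mid\F_\zeta]=P_tf(Z(\zeta)).
\]
This is the strong Markov property. Since $P_t$ does not depend on $Z$, it determines all finite-dimensional distributions from the starting point.
\end{proof}

\begin{Remark}\label{counter}
Without local bounds on $a$ and $b$, the theorem fails for true martingales. Take $d=n_0=2$, $q_{12}=1$, $q_{21}=0$, $\LL_1=\partial_2$ and $\LL_2=x_2^{-2}(\frac12\partial_1^2-x_1\partial_1)$, with $\LL_2=0$ on $\{x_2=0\}$. Since $x_2$ stays constant under $\LL_2$, both operators are well-posed in either sense. Start at the origin in regime $1$. If the switch occurs at time $y$, the first coordinate is afterwards an Ornstein--Uhlenbeck process run at speed $y^{-2}$. Let $f(x,k)=g(x_1)$ for $|x_2|\le1$, where $0\not\equiv g\in C_c^\infty(\R)$. By the ergodic theorem and the martingale central limit theorem, the conditional law of $yM_1^{(f)}$ tends to a nondegenerate normal law as $y\downarrow0$. So the conditional mean of $|M^{(f)}_1|$ is at least a positive multiple of $1/y$ for small $y$. The switching time is exponential, and thus $\E|M^{(f)}_1|=\infty$.
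\end{Remark}

\section{Feller Property}\label{fe}

The next hypothesis is Assumption 4.1 of \citet{XZ}.

\begin{Assumption}\label{A2}
We have $a=\sigma\sigma^T$ with $\sigma(x,k)\in\R^{d\times d}$. There are $H>0$ and a nondecreasing concave function $\rho:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$ and with $\int_{0+}\dd r/\rho(r)=\infty$, such that for all $x,z,k$,
\begin{gather}
\|\sigma(x,k)-\sigma(z,k)\|^2+2\langle x-z,b(x,k)-b(z,k)\rangle\le H|x-z|\,\rho(|x-z|),\label{mono}\\
\int_{\R^d_0}|u|\,\bigl|\nu(x,k,\cdot)-\nu(z,k,\cdot)\bigr|(\dd u)\le H\rho(|x-z|).\label{tv}
\end{gather}
\end{Assumption}

Their Theorem 4.4 is the case of Lipschitz rates in the following result.

\begin{Theorem}\label{feller}
If Assumptions \ref{A1} and \ref{A2} hold and the $q_{kl}$ are continuous, then $P_t$ maps $C_b(\R^d\times\bS)$ into itself.
\end{Theorem}

In view of \eqref{series}, the work concerns a single regime. Fix $k$, drop it from the notation, and let $S_t$ act on functions on $\R^d$. We shall construct couplings from a stochastic equation.

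First note that $b$ is locally bounded. Indeed, let $|x|\le R$. Among the $2d$ points on the coordinate axes of norm $2\sqrt d\,R$, choose $z$ with $-\langle z,b(x)\rangle\ge2R|b(x)|$. Then $R|b(x)|\le\langle x-z,b(x)\rangle$, which by \eqref{mono} is bounded above uniformly in $|x|\le R$. Using \eqref{mono} again, we see that $\sigma$ is continuous.

Next, let $\{x_j\}$ be dense in $\R^d$. By \eqref{tv} and $\rho(0+)=0$, the finite measure $\pi(\dd u)=\sum_j2^{-j}(1\wedge|u|^2)\nu(x_j,\dd u)$ dominates every $\nu(x,\cdot)$. Write $\nu(x,\dd u)=p(x,u)\pi(\dd u)$ with $p$ jointly Borel, and consider
\begin{equation}\label{sde}
\begin{aligned}
\dd Y(t)={}&b(Y(t))\,\dd t+\sigma(Y(t))\,\dd W(t)\\
&+\int u\one_{\{v<p(Y(t-),u)\}}\bigl[N(\dd t,\dd u,\dd v)-\one_{\{|u|<\e_0\}}\dd t\,\pi(\dd u)\,\dd v\bigr].
\end{aligned}
\end{equation}
Here $W$ is a Brownian motion and $N$ is a Poisson random measure on $(0,\infty)\times\R^d_0\times(0,\infty)$ with intensity $\dd t\,\pi(\dd u)\,\dd v$. We use two general theorems.
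\begin{itemize}
\item The laws of the weak solutions of \eqref{sde} are exactly the martingale solutions for its generator $\LL$. See \citet[Theorems II.2.42 and III.2.26]{JS} and \citet{Kur}; local boundedness lets one pass from $C_c^\infty$ to bounded $C^2$ test functions.
\item Weak existence and pathwise uniqueness imply that \eqref{sde} has a solution adapted to any given driving pair $(W,N)$ \citep[Theorem 1.2]{BLP}.
\end{itemize}

Let $Y$ and $Y'$ solve \eqref{sde} on one filtered space with driving pairs $(W,N)$ and $(OW,N)$, where $O$ is a constant orthogonal matrix. When $(Y,Y')=(x,z)$, the difference $Y-Y'$ has diffusion coefficient $\Sigma=\sigma(x)-\sigma(z)O$, and it jumps by $\pm u$ at total rate $|\nu(x,\cdot)-\nu(z,\cdot)|(\dd u)$. Suppose that $V$ is $C^2$ near $x-z$ and that $|V(x-z+u)-V(x-z)|\le L|u|$ for all $u$. By It\^o's formula and \eqref{tv}, the drift of $V(Y-Y')$ at $(x,z)$ is at most
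\begin{equation}\label{ito}
\tfrac12\tr\bigl(\Sigma\Sigma^T\nabla^2V(x-z)\bigr)+\langle b(x)-b(z),\nabla V(x-z)\rangle+2LH\rho(|x-z|).
\end{equation}

\begin{Lemma}\label{one}
Under Assumptions \ref{A1} and \ref{A2}, equation \eqref{sde} has a unique strong solution from every starting point. For bounded Lipschitz $g$, the function $(t,x)\mapsto S_tg(x)$ is continuous.
\end{Lemma}

\begin{proof}
Take $O=I$, solutions $Y,Y'$ starting from $x,z$, and $V(y)=(\e^2+|y|^2)^{1/2}$. Then $L=1$, $\nabla V=y/V$ and $\nabla^2V\le I/V$. By \eqref{ito} and \eqref{mono}, the drift of $V(Y-Y')$ is at most $3H\rho(|Y-Y'|)$. Let $\theta_n$ be the first time that $|Y-Y'|\ge n$, and put $\varphi_n(t)=\E|(Y-Y')(t\wedge\theta_n)|$. Taking expectations and letting $\e\downarrow0$, we find that $\varphi_n$ is locally bounded and, by Jensen's inequality,
\[
\varphi_n(t)\le|x-z|+3H\int_0^t\rho(\varphi_n(s))\,\dd s.
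\]
For $r>0$ define $\omega_t(r)$ by $\int_r^{\omega_t(r)}\dd s/\rho(s)=3Ht$. It is finite because $\rho$ grows at most linearly, and $\omega_t(0):=\omega_t(0+)=0$. Bihari's inequality and Fatou's lemma give
\[
\sup_{s\le t}\E|Y(s)-Y'(s)|\le\omega_t(|x-z|).
\]
With $x=z$ this is pathwise uniqueness, so strong solutions exist. The estimate then applies to all $x,z$ and shows that the functions $S_sg$, $s\le t$, are equicontinuous. Finally, $S_sg(x)$ is continuous in $s$ because a solution of \eqref{sde} a.s.\ does not jump at a given time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{feller}]
Bounded Lipschitz functions determine weak convergence, so by Lemma \ref{one} each $S_t$ preserves $C_b(\R^d\times\bS)$. So does $Q$. By dominated convergence, every term of the uniformly convergent series \eqref{series} is continuous when $f\in C_b(\R^d\times\bS)$.
\end{proof}

\section{Strong Feller Property}\label{sf}

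We now add ellipticity.

\begin{Assumption}\label{A3}
There is $\lambda_0>0$ such that $a(x,k)\ge\lambda_0I$ for all $x$ and $k$.
\end{Assumption}

\begin{Remark}
This is the first part of Assumption 5.1 of \citet{XZ}. We need neither their further conditions (5.1) and (5.2) nor any continuity of the rates.
\end{Remark}

Like Xi and Zhu, who follow \citet{PW}, we use the reflection of \citet{LR}. We apply it only at a maximum point, in the manner of \citet{IL}; the link between the two methods is explained by \citet{PP}. A constant reflection then suffices, and Lemma \ref{one} provides the coupled process.

\begin{Proposition}\label{sone}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, $S_tg$ is continuous for all $t>0$ and all bounded Borel $g$.
\end{Proposition}

\begin{proof}
Fix the regime, a time $t>0$ and a point $x_0$. Choose a smooth $\psi:\R^d\to[0,1]$ with $\psi(x_0)=0$ and $\psi(x)=1$ for $|x-x_0|\ge1$. Then $\LL\psi$ is bounded. Take $K\ge1$ so large that $K\lambda_0/16\ge\|\LL\psi\|_\infty+t^{-1}+2$ and that
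\begin{equation}\label{K}
\|\sigma(x)-\sigma(z)\|\le\sqrt{\lambda_0},\qquad 3Hr\rho(r)\le\lambda_0/16
\end{equation}
whenever $|x-x_0|<1$ and $r=|x-z|<K^{-2}$. Let $g:\R^d\to[0,1]$ be Lipschitz. We claim that on $[0,t]\times\R^d\times\R^d$,
\begin{equation}\label{claim}
S_{t-s}g(x)-S_{t-s}g(z)\le\phi(s,x,z):=K|x-z|^{1/2}+\psi(x)+s/t .
\end{equation}

Suppose not, and let $\Psi$ be the left side minus the right side. It is continuous by Lemma \ref{one}, and positive only where $\phi<1$. So it attains a positive maximum at some $(s,x,z)$ with $s<t$, $|x-x_0|<1$ and $0<r=|x-z|<K^{-2}$. Put
\[
e=(x-z)/r,\qquad \xi=\sigma(z)^{-1}e,\qquad O=I-2\xi\xi^T/|\xi|^2 .
\]
Let $Y,Y'$ solve \eqref{sde} from $x,z$ with driving pairs $(W,N)$ and $(OW,N)$. For $V(y)=|y|^{1/2}$ we may take $L=r^{-1/2}$. By \eqref{ito} and \eqref{mono}, the drift of $V(Y-Y')$ is at most
\begin{equation}\label{drift}
r^{-3/2}\Bigl[\tfrac14\|(I-ee^T)\Sigma\|^2-\tfrac14\|\sigma(x)-\sigma(z)\|^2-\tfrac18|\Sigma^Te|^2+3Hr\rho(r)\Bigr].
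\end{equation}
With $O$ held fixed and $r,e,\Sigma$ evaluated at the current position of $(Y,Y')$, this bound is valid and continuous off the diagonal.

At the starting point, $\Sigma=\sigma(x)-\sigma(z)+2e\xi^T/|\xi|^2$ and $|\xi|\le\lambda_0^{-1/2}$. Thus the first two terms in \eqref{drift} have a nonpositive sum, and $|\Sigma^Te|\ge\sqrt{\lambda_0}$ by \eqref{K}. So \eqref{drift} is at most $-\lambda_0/16$ there. By the choice of $K$, the nonnegative process $\phi(s+\cdot,Y,Y')$ has drift at most $-1$ while $(Y,Y')$ stays in a small ball about $(x,z)$. Let $\theta>0$ be the minimum of $t-s$ and the exit time from this ball. Then
\[
\E\phi(s+\theta,Y(\theta),Y'(\theta))\le\phi(s,x,z)-\E\theta .
\]
Lemma \ref{std}(b), applied to $Y(\theta+\cdot)$, gives $\E S_{t-s-\theta}g(Y(\theta))=S_{t-s}g(x)$, and likewise for $Y'$. Hence $\E\Psi(s+\theta,Y(\theta),Y'(\theta))>\Psi(s,x,z)$, contradicting maximality.

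Now take $s=0$ and $x=x_0$ in \eqref{claim}, for both $g$ and $1-g$. This yields
\[
|S_tg(x_0)-S_tg(z)|\le K|x_0-z|^{1/2},
\]
with $K$ independent of $g$. The bound extends to all Borel $g:\R^d\to[0,1]$ by approximation in $L^1$ of the sum of the two transition probabilities.
\end{proof}

\begin{Theorem}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, $P_tf$ is continuous for all $t>0$ and all bounded Borel $f$.
\end{Theorem}

\begin{proof}
In each term of \eqref{series} the leftmost operator is $S_s$ for some $s>0$. By Proposition \ref{sone} and dominated convergence each term is continuous, and the series converges uniformly.
\end{proof}

\end{document}
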